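# Quiver Grassmannians for Stably Wild and Strictly Wild Algebras

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Ringel has shown that every wild acyclic quiver has all projective varieties among its quiver Grassmannians. We extend this to every finite-dimensional algebra with a two-parameter family of stable modules: each projective scheme is then a quiver Grassmannian of a brick. We also prove that an algebra is strictly wild if and only if each projective scheme is a union of connected components of one of its quiver Grassmannians. Over all other algebras, every non-isolated point of a quiver Grassmannian lies on a rational curve.

Throughout, $A$ is a basic finite-dimensional algebra over an algebraically closed field $k$ of arbitrary characteristic, and modules are finite-dimensional. We write $\mathbb G_{\mathbf e}(M)$ for the projective scheme of submodules of $M$ with dimension vector $\mathbf e$, and $\mathbb G(M)$ for the disjoint union of these *quiver Grassmannians*. The tangent space at $U$ is $\operatorname{Hom}(U,M/U)$. A *brick* is a module with endomorphism ring $k$. Two modules are *orthogonal* if there is no non-zero map between them in either direction.

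Every projective variety is a quiver Grassmannian for some quiver, by work of Huisgen-Zimmermann, Hille and Reineke; see [Re], [H], [R2]. Ringel [R4] proved that any fixed wild acyclic quiver will do, and Lorscheid and Weist [LW] record this for schemes. For algebras with relations, wildness is not enough: over a local algebra with radical square zero, all quiver Grassmannians are connected [R2]. We ask which kind of wildness is responsible.

A *weight* is a linear form $\theta$ with rational values on dimension vectors. A module $X$ is *$\theta$-semistable* if $\theta(X)=0$ and $\theta(U)\le0$ for all submodules $U$. These modules form an exact abelian subcategory closed under extensions, whose simple objects are the *$\theta$-stable* modules. King [Ki] constructed projective moduli spaces of semistable modules, in which the isomorphism classes of stable modules form open subsets. We call $A$ *stably wild* if one of these open subsets has dimension at least $2$.

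As usual, $A$ is *strictly wild* if the module category of every finite-dimensional algebra has a full exact $k$-linear embedding into $\operatorname{mod}A$. It suffices to embed the representations of one wild acyclic quiver.

**Theorem 1.** *If $A$ is stably wild, then every projective $k$-scheme is isomorphic to $\mathbb G_{\mathbf e}(M)$ for some brick $M$ and some $\mathbf e$.*

Wild acyclic quivers are stably wild (see Remark 1), so this contains the theorem of [R4]. The second result gives a converse. By a *rational curve* in a scheme we mean the image of a non-constant morphism from $\mathbb P^1$.

**Theorem 2.** *The following conditions are equivalent.*

(i) *$A$ is strictly wild.*

(ii) *Every projective $k$-scheme is isomorphic to an open and closed subscheme of $\mathbb G_{\mathbf e}(M)$ for some brick $M$ and some $\mathbf e$.*

(iii) *Some quiver Grassmannian of an $A$-module has a non-isolated point which lies on no rational curve.*

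Thus one elliptic curve occurring as a connected component forces all projective schemes to occur as in (ii). Together the theorems give
$$\text{stably wild}\ \Longrightarrow\ \text{every projective scheme is a quiver Grassmannian}\ \Longrightarrow\ \text{strictly wild}.$$
We do not know whether every strictly wild algebra is stably wild.

The proof has three steps. As in [R4], we first transport Kronecker modules along a pair of orthogonal bricks. The closure condition which is checked there case by case will follow from stability. In the second step we find suitable stable bricks among the quotients of general projective presentations. In the third we construct rational curves. A statement holds for a *general* point if it holds on a dense open set. We use freely that the dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}^1$ are upper semicontinuous in families.

**Step 1. Kronecker subcategories.** Let $K(m)$ be the quiver with $m$ arrows $1\to2$. The next lemma is the construction of [H] and [R3], with one vector added in order to obtain a brick.

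**Lemma 1.** *For every projective scheme $Z$ there is a brick $N$ for some $K(m)$ such that $\mathbb G_{(1,1)}(N)\cong Z$ and the arrows of $N$ have zero common kernel.*

Proof. After a Veronese embedding, $Z$ is cut out scheme-theoretically by quadrics in the space $\mathbb P(V)$ of lines in $V$, with $\dim V\ge2$. The dual of $S^2V^*$ is the space of symmetric tensors in $V\otimes V$. Let $W$ be the annihilator of our quadrics in this space. Put $N_1=W\oplus ku$ and $N_2=V$. For $\xi$ in a basis of $V^*$ and $v$ in a basis of $V$, define arrows by
$$\alpha_\xi(w+cu)=(\xi\otimes1)(w),\qquad \beta_v(w+cu)=cv .$$
Their common kernel is zero.

Over a local $k$-algebra $R$, consider a subrepresentation spanned by unimodular vectors $w+cu\in N_1\otimes R$ and $v_0\in V\otimes R$. The arrows $\beta_v$ show that $c$ annihilates the non-zero free module $(V\otimes R)/Rv_0$, so $c=0$. The arrows $\alpha_\xi$ give $w\in V\otimes v_0$. Since $w$ is symmetric and unimodular, it is a unit multiple of $v_0\otimes v_0$. This tensor lies in $W\otimes R$ exactly when the quadrics vanish at $v_0$. Hence $\mathbb G_{(1,1)}(N)\cong Z$.

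Let $(\varphi_1,\varphi_2)$ be an endomorphism, with $\varphi_1(u)=w+cu$. The arrows $\beta_v$ give $\varphi_2=c$. Then $\varphi_1-c$ maps into the common kernel, so $\varphi_1=c$. $\square$

Let $X,Y$ be orthogonal bricks with dimension vectors $\mathbf x,\mathbf y$. Let $\zeta_1,\dots,\zeta_m\colon A\to\operatorname{Hom}_k(Y,X)$ be derivations representing linearly independent classes in $\operatorname{Ext}^1(Y,X)$. For a representation $N$ of $K(m)$ with arrows $\alpha_j$, put
$$\eta N=(X\otimes N_2)\oplus(Y\otimes N_1),\qquad a\ \text{ acting as }\ \begin{pmatrix}a\otimes1&\sum_j\zeta_j(a)\otimes\alpha_j\\0&a\otimes1\end{pmatrix}.$$
We recall from [R1] that $\eta$ is exact and fully faithful. Moreover, the modules filtered by $X$ and $Y$ form an exact abelian subcategory $\mathcal F$ with simple objects $X,Y$. The same construction for the five-subspace quiver gives a criterion:

(W) *If $X,B_1,\dots,B_5$ are pairwise orthogonal bricks with $\operatorname{Ext}^1(B_i,X)\neq0$ for all $i$, then $A$ is strictly wild.*

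**Lemma 2.** *The functor $\eta$ induces an open and closed immersion $\mathbb G_{(1,1)}(N)\to\mathbb G_{\mathbf x+\mathbf y}(\eta N)$. It is an isomorphism if $X,Y$ are stable for the same weight, $\dim Y<\dim X$, and the arrows of $N$ have zero common kernel.*

Proof. We first show that every submodule $U\subseteq\eta N$ which belongs to $\mathcal F$ has the form $\eta B$ with $B\subseteq N$. The kernel and the image of $U\to Y\otimes N_1$ lie in $\mathcal F$, so they have the form $X\otimes B_2$ and $Y\otimes B_1$. Then $U/(X\otimes B_2)$ splits the induced extension of $Y\otimes B_1$ by $X\otimes(N_2/B_2)$. As the classes $\zeta_j$ are independent, $\alpha_jB_1\subseteq B_2$ for all $j$. The splitting is unique because $\operatorname{Hom}(Y,X)=0$. Thus $U=\eta B$.

The formula for $\eta$ makes sense over any base. It defines a monomorphism of projective schemes, hence a closed immersion. Let $R$ be a finite-dimensional commutative local $k$-algebra, and let $\mathcal U\subseteq\eta N\otimes R$ be an $R$-point reducing to $\eta B$. As an $A$-module, $\mathcal U$ is filtered by copies of $\eta B$. Therefore
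$$\mathcal U=(X\otimes B_2')\oplus(Y\otimes B_1')$$
for a subrepresentation $B'$ of $N\otimes R$. Since $\mathcal U$ is a direct summand over $R$, so are $B_1'$ and $B_2'$. Thus $B'$ is an $R$-point reducing to $B$. Our closed immersion induces isomorphisms of complete local rings, so it is open.

Under the additional assumptions, $\eta N$ is semistable. A submodule $U$ with dimension vector $\mathbf x+\mathbf y$ has weight zero, so it is semistable, with stable factors among $X,Y$. Hence $U=\eta B$, and $b_2\mathbf x+b_1\mathbf y=\mathbf x+\mathbf y$ for $b_i=\dim B_i$. If $b_2=0$, then $B_1$ lies in the common kernel and $U=0$. If $b_1=0$, then $\dim X$ divides $\dim Y$. Both are impossible, so $b_1=b_2=1$ and the immersion is surjective. $\square$

Proof of (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Under a full exact embedding, the two simple representations of $K(m)$ become orthogonal bricks with $\dim\operatorname{Ext}^1(Y,X)\ge m$. Lemmas 1 and 2 give (ii). For (iii), apply (ii) to an elliptic curve. $\square$

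**Step 2. General presentations.** Fix projective modules $P_0,P_1$ and put
$$\theta(M)=\dim\operatorname{Hom}(P_0,M)-\dim\operatorname{Hom}(P_1,M).$$
Every integral weight arises in this way. Let $H_n=\operatorname{Hom}(P_1^n,P_0^n)$, and let $C_f$ be the cokernel of $f\in H_n$. We call the pair $(P_0,P_1)$ *negative* if, for all $n\ge1$ and all $f\in H_n$, the module $C_f$ has a quotient of negative weight.

The set of $f$ such that $C_f$ has a quotient with a given dimension vector is closed, because $\mathbb G(P_0^n)$ is projective. So there is a dense open set $H_n^\circ$ consisting of those $f$ with the following property: every dimension vector of a quotient of $C_f$ occurs for a quotient of $C_{f'}$, for all $f'\in H_n$.

The next count is a version for families of an argument of Mousavand and Paquette [MP2], who use it to produce infinitely many stable modules of one dimension. We denote by $\operatorname{rep}(\mathbf x)$ the variety of $A$-modules with dimension vector $\mathbf x$, with its action of $\operatorname{GL}(\mathbf x)$.

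**Lemma 3.** *Let $\mathcal X\subseteq\operatorname{rep}(\mathbf x)$ be locally closed and invariant. If $C_f$ has a quotient in $\mathcal X$ for a dense set of $f\in H_n$, then*
$$\dim\mathcal X-\dim\operatorname{GL}(\mathbf x)+n\theta(\mathbf x)\ge0 .$$

Proof. Consider the triples $(X,p,f)$ with $X\in\mathcal X$, with $p\colon P_0^n\to X$ surjective, and with $pf=0$. For fixed $p$, the map $f\mapsto pf$ is onto $\operatorname{Hom}(P_1^n,X)$. So the triples form a variety of dimension at most $\dim\mathcal X+n\theta(\mathbf x)+\dim H_n$. It dominates $H_n$, and $\operatorname{GL}(\mathbf x)$ acts freely on the fibres. $\square$

Taking for $\mathcal X$ an orbit, or all of $\operatorname{rep}(\mathbf x)$, we obtain:

(A) A fixed module $X\ne0$ with $\theta(X)\le0$ is not a quotient of the general $C_f$.

(B) Given $b$, for all large $n$ the general $C_f$ with $f\in H_n$ has no quotient of negative weight and dimension at most $b$.

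For a module $C\neq0$, let $\mu(C)$ be the minimum of $\theta(C')/\dim C'$ over the non-zero quotients $C'$. Put $\sigma=\theta-\mu(C)\dim$. Then $\sigma\ge0$ on all quotients of $C$. The identity
$$\sigma(C/(K\cap K'))+\sigma(C/(K+K'))=\sigma(C/K)+\sigma(C/K')$$
shows that there is a largest quotient $Q(C)=C/K$ with $\sigma=0$. This is the last Harder–Narasimhan factor, and it is $\sigma$-semistable. All non-zero quotients of $K$ have $\sigma>0$, so $\operatorname{Hom}(K,Q(C))=0$.

**Lemma 4.** *$A$ is stably wild if and only if there is a negative pair.*

Proof. Suppose that a moduli space of $\theta$-semistable modules has an irreducible component $\mathcal M$ of dimension at least $2$ which contains stable points. We may take $\theta$ integral and given by $(P_0,P_1)$. Assume that this pair is not negative. Then for some $n$ and all $f\in H_n^\circ$, the module $C_f$ has no quotient of negative weight.

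For such $f$, the image of a map from $C_f$ to a semistable module is semistable. Hence, if $C_f$ has non-zero maps to pairwise non-isomorphic stable modules $S_1,\dots,S_r$, it maps onto $S_1\oplus\dots\oplus S_r$. This has two consequences. First, only finitely many stable modules receive a non-zero map from $C_f$. Second, by (A), any fixed semistable $M$ satisfies $\operatorname{Hom}(C_f,M)=0$ for general $f$.

The determinant $\delta_f(M)$ of $\operatorname{Hom}(P_0^n,M)\to\operatorname{Hom}(P_1^n,M)$ vanishes exactly when $\operatorname{Hom}(C_f,M)\ne0$. It is a homogeneous element of degree $n$ in the ring of semi-invariants whose Proj is the moduli space [Ki]. Its zero set in $\mathcal M$ therefore has an irreducible component of dimension at least $\dim\mathcal M-1\geq 1$. For general $f$, this zero set contains no irreducible component of the non-stable locus of $\mathcal M$. So it contains infinitely many stable points, a contradiction.

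Conversely, let the pair be negative. For $f\in H_1^\circ$, the number $\mu=\mu(C_f)<0$ is constant, and $C_f$ has a quotient which is stable for $\sigma=\theta-\mu\dim$. One dimension vector $\mathbf x$ occurs in this way for a dense set of $f$, and $\theta(\mathbf x)\le-1$. By Lemma 3, the $\sigma$-stable locus in $\operatorname{rep}(\mathbf x)$ has dimension at least $\dim\operatorname{GL}(\mathbf x)+1$. Its orbits have dimension $\dim\operatorname{GL}(\mathbf x)-1$, so $A$ is stably wild. $\square$

Now fix a negative pair. For $f\in H_n^\circ$, the number $\mu_n=\mu(C_f)$ and the dimension vector $\mathbf q_n$ of $Q(C_f)$ do not depend on $f$. The following divisibility is an analogue of the regularity lemma of [IQS].

**Lemma 5.** *The vector $\mathbf q_n$ is divisible by $n$. Hence the $\mu_n$ take only finitely many values.*

Proof. Consider the scheme of pairs $(f,K)$, where $f\in H_n^\circ$ and $K\subseteq P_0^n$ is a submodule which contains the image of $f$ and has quotient of dimension vector $\mathbf q_n$. It is projective over $H_n^\circ$. Each fibre is a single point with zero tangent space, by the properties of $Q(C_f)$. So the projection is a surjective closed immersion onto a variety, hence an isomorphism. We obtain a morphism $f\mapsto K_f$. It is equivariant for $\operatorname{GL}_n$, which acts on $P_i^n=P_i\otimes k^n$, and on $H_n$ by conjugation.

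Let $\varepsilon$ be a primitive idempotent and $r=\dim\varepsilon K_f$. The Plücker coordinates of $\varepsilon K_f$ are given by a polynomial map
$$p\colon H_n\to\textstyle\bigwedge^r(\varepsilon P_0\otimes k^n)$$
with coprime coordinates, and $p$ is unique up to a scalar. Therefore $g\,p(g^{-1}f)=\chi(g)p(f)$ for a character $\chi=\det^j$ of $\operatorname{GL}_n$. A scalar matrix $t$ acts trivially on $H_n$, and by $t^r$ on the exterior power. Thus $r=nj$. It follows that $\mathbf q_n/n$ is an integral vector bounded by the dimension vector of $P_0$, and this vector determines $\mu_n$. $\square$

**Proposition.** *If there is a negative pair, then for every $m$ there are modules $X,Y$, stable for the same weight, with $\dim Y<\dim X$ and $\dim\operatorname{Ext}^1(Y,X)\ge m$.*

Proof. By Lemma 5, some $\mu_{n_0}$ is maximal. Replacing $P_i$ by $P_i^{n_0}$, we may assume that $\mu=\mu_1$ is maximal. Put $\sigma=\theta-\mu\dim$. Let $\mathcal T$ be the class of modules all of whose quotients have $\sigma\ge0$. It is closed under quotients and extensions.

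For $f\in H_1^\circ$, the cokernel of $f^{\oplus n}\in H_n$ lies in $\mathcal T$. Hence $\mu_n\ge\mu$, and so $\mu_n=\mu<0$ for all $n$. Let $d_n>0$ be the sum of the entries of $\mathbf q_n$. If $F\in H_n$ is arbitrary and $C_F\in\mathcal T$, then $C_F$ has a quotient with dimension vector $\mathbf q_n$. Therefore $Q(C_F)$ is $\sigma$-semistable of dimension at least $d_n$.

Since the $d_n$ are positive integers, $d_{n+1}\ge d_n$ for infinitely many $n$. Take such an $n$, and take general $f\in H_1$ and $f'\in H_n$. Put $Q=Q(C_f)$ and $Q'=Q(C_{f'})$, and let $X$ be a $\sigma$-stable quotient of $Q'$. We have $\theta(X)=\mu\dim X<0$. By (B), we can make $\dim X$ as large as we wish by choosing $n$ large. In particular, we assume $\dim X>d_1$.

Let $E$ be the cokernel of the map $\operatorname{Hom}(P_0,X)\to\operatorname{Hom}(P_1,X)$ induced by $f$. Then $\dim E\ge-\theta(X)=|\mu|\dim X$. There is a natural linear map
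$$\lambda\colon\operatorname{Ext}^1(Q,X)\to E .$$
Given $0\to X\to L\to Q\to0$, it lifts $P_0\to Q$ to $h\colon P_0\to L$ and takes the class of $hf$. We claim that $\lambda$ is surjective.

Let $\xi\colon P_1\to X$ be given, and let $\pi\colon P_0^n\to Q'\to X$ be the composite surjection. Choose $g\colon P_1\to P_0^n$ with $\pi g=-\xi$, and put
$$F=\begin{pmatrix}f'&g\\0&f\end{pmatrix}\in H_{n+1}.$$
The exact sequence $C_{f'}\to C_F\to C_f\to0$ shows that $C_F\in\mathcal T$. Let $Q''$ be the image of $C_{f'}$ in $Q(C_F)$. It belongs to $\mathcal T$ and is a submodule of a semistable module, so $\sigma(Q'')=0$. Hence $Q''$ is a quotient of $Q'$, and $Q_1=Q(C_F)/Q''$ is a quotient of $Q$. We get
$$d_n\le d_{n+1}\le\dim Q(C_F)\le\dim Q''+d_1 .$$
So the kernel of $Q'\to Q''$ is semistable of dimension at most $d_1<\dim X$. It has no non-zero map to the stable module $X$. Thus $Q'\to X$ factors through $Q''$.

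Push out $0\to Q''\to Q(C_F)\to Q_1\to0$ along $Q''\to X$. We obtain an extension $0\to X\to L\to Q_1\to0$ and a map $(\pi,h)\colon P_0^n\oplus P_0\to L$ which vanishes on the image of $F$. Thus $hf=-\pi g=\xi$. The pullback of this extension along $Q\to Q_1$ is sent by $\lambda$ to the class of $\xi$. This proves the claim.

Consequently $\dim\operatorname{Ext}^1(Q,X)\ge|\mu|\dim X$. The module $Q$ has at most $d_1$ stable factors. One of them, $Y$, satisfies
$$\dim\operatorname{Ext}^1(Y,X)\ge|\mu|\dim X/d_1,\qquad\dim Y\le d_1<\dim X .$$
The first bound exceeds $m$ when $\dim X$ is large. $\square$

Proof of Theorem 1. Take $N$ and $m$ from Lemma 1, and $X,Y$ from Lemma 4 and the Proposition. Non-isomorphic stable modules are orthogonal bricks. Hence $\eta N$ is a brick, and $\mathbb G_{\mathbf x+\mathbf y}(\eta N)\cong Z$ by Lemma 2. $\square$

**Step 3. Rational curves.** It remains to prove (iii) $\Rightarrow$ (i). *In this step we assume that $A$ is not strictly wild.* The same then holds for $A^{\rm op}$. The duality $D=\operatorname{Hom}_k(-,k)$ identifies $\mathbb G(M)$ with $\mathbb G(DM)$ and exchanges sums and intersections of submodules.

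Let $(B_t)$ be a family of bricks over an irreducible variety $T$. Then general pairs of members are either isomorphic or orthogonal. Indeed, if $\operatorname{Hom}(B_t,B_{t'})$ is never zero, then near the diagonal of $T\times T$ these spaces form a line bundle generated by isomorphisms. If general pairs are orthogonal, we call the family *moving*. For a brick $X$, the next lemma is the five-subspace argument of [MP1].

**Lemma 6.** *Let $(B_t)$ be a moving family, and let $X$ be a module orthogonal to the general $B_t$. Then $\operatorname{Ext}^1(B_t,X)=0$ for general $t$.*

Proof. If $X$ is a brick, apply (W) to five general members of the family. Otherwise we may assume that $X$ has a non-zero non-invertible endomorphism, with image $X'$. Being both a submodule and a quotient of $X$, the module $X'$ is orthogonal to the general $B_t$. By induction on the dimension, $\operatorname{Ext}^1(B_t,X')=0$. It follows that $X/X'$ is also orthogonal to the general $B_t$, and induction applies to it as well. $\square$

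For a module $N$, let $\mathbb G^\circ(N)$ be the open set of those $V\in\mathbb G(N)$ with $\dim\operatorname{Hom}(N,N/V)=1$. For such $V$ the quotient $N/V$ is a brick. Distinct points of $\mathbb G^\circ(N)$ with the same dimension vector give orthogonal quotients.

**Lemma 7.** *$\mathbb G^\circ(N)$ contains no irreducible curve of geometric genus at least $2$. In particular, it has dimension at most $1$.*

Proof. We use a Fourier–Mukai construction. Suppose that there is such a curve, and let $\Gamma$ be its smooth projective model. On $\Gamma$ we have the tautological sequence
$$0\to\mathcal V\to N\otimes\mathcal O_\Gamma\to\mathcal Q\to0 .$$
For a vector bundle $E$ on $\Gamma$, let $\Phi(E)$ be the $A$-module $H^0(\Gamma,\mathcal Q\otimes E)$. Fix a general point $t$, so that $\mathcal V_t\in\mathbb G^\circ(N)$ and the scheme-theoretic fibre of $\Gamma\to\mathbb G(N)$ over $\mathcal V_t$ is the reduced point $t$. This means that the natural map $\mathcal Q_t^*\otimes\mathcal V\to\mathcal O_\Gamma$ has image $\mathcal O_\Gamma(-t)$.

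For $d$ sufficiently large, every line bundle $L$ of degree $d$ has the following properties. The bundle $\mathcal Q\otimes L$ is globally generated and has no $H^1$, and the maps
$$N\otimes H^0(L)\to\Phi(L),\qquad \mathcal Q_t^*\otimes H^0(\mathcal V\otimes L)\to H^0(L(-t))$$
are surjective. A homomorphism $\Phi(L)\to\mathcal Q_t$ pulls back to $\pi\otimes\ell$ on $N\otimes H^0(L)$, where $\pi\colon N\to\mathcal Q_t$ is the projection and $\ell\in H^0(L)^*$. This map kills $H^0(\mathcal V\otimes L)$, so $\ell$ kills $H^0(L(-t))$. Thus $\operatorname{Hom}(\Phi(L),\mathcal Q_t)$ is spanned by evaluation at $t$. By semicontinuity, the same holds at the general point of $\Gamma$.

Now let $\psi\colon\Phi(L)\to\Phi(E)$ be a homomorphism. At a general point $p$, it is induced by a unique linear map $s_p\colon L_p\to E_p$. Every point of $\Gamma$ admits a section $z\in\Phi(L)$ not vanishing there. The equation $\psi(z)(p)=(1\otimes s_p)z(p)$ shows that $s$ is a rational map $L\to E$ which is regular everywhere. Hence
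$$\operatorname{Hom}(\Phi(L),\Phi(E))=\operatorname{Hom}(L,E).$$

The modules $\Phi(L)$ with $\deg L=d$ are therefore pairwise orthogonal bricks. As the genus is at least $2$, any two of these line bundles have a non-split extension $0\to L'\to E\to L\to0$. Its image under $\Phi$ is exact, and it is non-split by the last formula. This contradicts (W).

Finally, a variety of dimension at least $2$ contains an irreducible affine surface. Such a surface is finite over $\mathbb A^2$, so it contains a curve dominating a smooth plane quartic. That curve has genus at least $3$. $\square$

Let $\Gamma\subseteq\mathbb G(N)$ be an irreducible curve. For $U,V\in\Gamma$ put
$$I(U,V)=(U+V)/V\cong U/(U\cap V).$$
These modules form a family over a dense open subset of $\Gamma\times\Gamma$. We have $(U+V)/(U\cap V)\cong I(U,V)\oplus I(V,U)$. If $\varphi\colon I(U,V)\to I(V,U)$ is non-zero, the graphs of the maps $c\varphi$, $c\in k$, give a non-constant family of submodules. Thus:

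(G) *If $\operatorname{Hom}(I(U,V),I(V,U))\ne0$, then $U$ lies on a rational curve in $\mathbb G(N)$.*

**Lemma 8.** *Every irreducible curve in $\mathbb G^\circ(N)$ has geometric genus $0$.*

Proof. Take a counterexample $\Gamma\subseteq\mathbb G^\circ(N)$, over $A$ or $A^{\rm op}$, with $\dim N$ minimal. We first show that for general $(U,V)\in\Gamma^2$:

(a) $\operatorname{Hom}(U,N/V)$ is one-dimensional, spanned by the canonical map.

(b) $I(U,V)$ and $I(V,U)$ are orthogonal.

The quotients $N/U$ form a moving family. Lemma 6 gives $\operatorname{Ext}^1(N/U,N/V)=0$, so the restriction map $\operatorname{Hom}(N,N/V)\to\operatorname{Hom}(U,N/V)$ is bijective. This is (a). By Lemma 7, the closure of $\Gamma$ is the only irreducible component of $\mathbb G(N)$ through the general point $U$. So (b) follows from (G).

Next we claim that $U'\subseteq U+V$ for a general triple $(U',U,V)$, or $U'\cap U\subseteq V$ for a general triple. Suppose that the first inclusion fails, and fix a general pair $(U,V)$. Then the submodules $I(U',U)$ of $N/U$ vary with $U'$. By (a), each of them has, up to scalars, only one map to $N/U$. So they form a moving family of bricks. They are orthogonal to $I(U,V)$ for $U'=V$ by (b), hence for general $U'$. Lemma 6 gives
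$$\operatorname{Ext}^1(I(U',U),I(U,V))=0 .$$
The natural map $I(U',U)\to N/(U+V)$ is non-zero, and it now lifts along
$$0\to I(U,V)\to N/V\to N/(U+V)\to0 .$$
We obtain a non-zero map $U'\to N/V$ which kills $U'\cap U$. By (a), $U'\cap U\subseteq V$. This proves the claim.

Duality preserves (a) and (b) and exchanges the two alternatives. From now on we use only these properties, so we may assume the first alternative. Then $U+V$ is a fixed module $N'$ for general $(U,V)$, and $I(U,V)=N'/V$.

Fix a general $U$. By (a), the rule $V\mapsto U\cap V$ maps a dense open subset of $\Gamma$ to $\mathbb G^\circ(U)$. By (a) and (b), $\operatorname{Hom}(U,N'/V)=k$ and $\operatorname{Hom}(N'/U,N'/V)=0$. Hence $\operatorname{Hom}(N',N'/V)=k$, and the isomorphism class of $N'/V\cong U/(U\cap V)$ determines $V$. Our map is therefore generically injective. It is birational or purely inseparable onto its image, so the image has the same geometric genus as $\Gamma$. Since $\dim U<\dim N$, this contradicts minimality. $\square$

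Proof of (iii) $\Rightarrow$ (i). We have to show that every point of an irreducible curve $\Gamma\subseteq\mathbb G(M)$ lies on a rational curve.

Strict wildness is equivalent to the existence of orthogonal bricks $X,Y$ with $\dim\operatorname{Ext}^1(Y,X)\ge3$. For fixed dimension vectors, this is a constructible condition. So is the existence of a rational curve of given degree through a given point. We may therefore extend $k$ and assume that it is uncountable.

It then suffices to treat the general point of $\Gamma$. Indeed, infinitely many points will lie on rational curves of bounded degree. The union of the rational curves of bounded degree is closed, since a limit of such curves is a union of rational curves [Ko, II.2].

By (G), we may assume that $I(U,V)$ and $I(V,U)$ are orthogonal for general $(U,V)$. Semicontinuity gives
$$\operatorname{Hom}(I(U,V),I(U',V'))=0\quad\text{for general }(U,V,U',V')\in\Gamma^4. \tag{1}$$
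The image of a non-zero endomorphism of minimal rank is a brick. So there are an irreducible variety $S$, a flat morphism $S\to\Gamma\times\Gamma$, $s\mapsto(U_s,V_s)$, and a family of bricks $B_s$ with maps
$$U_s\twoheadrightarrow I(U_s,V_s)\twoheadrightarrow B_s\hookrightarrow I(U_s,V_s)\hookrightarrow M/V_s .$$
Call the composite $\varphi_s$. By (1), the family $(B_s)$ is moving. We claim that one of the following holds:
$$\operatorname{Hom}(B_s,M/W)\ne0\ \text{ for all }(s,W)\in S\times\Gamma, \tag{2}$$
$$\operatorname{Hom}(W,B_s)\ne0\ \text{ for all }(s,W)\in S\times\Gamma. \tag{3}$$

Suppose that, for general $(s,W)$, the map $\varphi_s$ kills $U_s\cap W$ and has image in $(W+V_s)/V_s$. Then for general $(s,W,W')$ it induces a non-zero map $I(U_s,W)\to I(W',V_s)$, contrary to (1). So one of these two conditions fails. They are dual to each other, as are (2) and (3). We may thus assume that $B_s\to M/(V_s+W)$ is non-zero for general $(s,W)$.

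Fix a general pair $(s_0,W)$ and put $V=V_{s_0}$. Let $T$ be an irreducible component of $\{s: V_s=V\}$ through $s_0$. By flatness, $s\mapsto U_s$ maps $T$ dominantly to $\Gamma$. There are two cases.

*Case 1: the general $B_s$ with $s\in T$ is isomorphic to a fixed brick $B$.* Then $B$ is a quotient of the general member of $\Gamma$. By semicontinuity, first $\operatorname{Hom}(W,B)\neq0$, and then $\operatorname{Hom}(W,B_{s_0})\ne0$.

*Case 2: the family $(B_s)_{s\in T}$ is moving.* The module $I(U,V)$ is orthogonal to $I(V,W)$ for $U=W$, hence for general $U$. So the general $B_s$ with $s\in T$ is orthogonal to $I(V,W)$. By Lemma 6, the non-zero map $B_s\to M/(V+W)$ lifts along
$$0\to I(V,W)\to M/W\to M/(V+W)\to0 .$$
By semicontinuity, $\operatorname{Hom}(B_{s_0},M/W)\ne0$.

The non-vanishing conditions in (2) and (3) define closed subsets of the irreducible variety $S\times\Gamma$. We have shown that their union is dense, and the claim follows.

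By duality we may assume (2). Fix a general $s_0$, put $U=U_{s_0}$, and let $K$ be the kernel of $U\to B_{s_0}$. Lemma 6 gives $\operatorname{Ext}^1(B_s,B_{s_0})=0$ for general $s$. So the maps $B_s\to M/U$ lift to $M/K$. Therefore $\operatorname{Hom}(B_s,M/K)\ne0$ for all $s$. Let $\iota\colon B_{s_0}=U/K\to M/K$ be the inclusion.

Suppose that there is a map $\psi\colon B_{s_0}\to M/K$ not proportional to $\iota$. Its image is not contained in $U/K$, since $B_{s_0}$ is a brick. The images of the injective maps $\iota+c\psi$ then trace out a rational curve through $U/K$.

Otherwise, near $s_0$ the spaces $\operatorname{Hom}(B_s,M/K)$ form a line bundle generated by injective maps. Taking images defines a morphism from a neighbourhood of $s_0$ to $\mathbb G(M/K)$. It is non-constant because $(B_s)$ is moving, and duality identifies its values with points of $\mathbb G^\circ(D(M/K))$. Its image contains a curve through $U/K$, and this curve has geometric genus $0$ by Lemma 8.

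In both cases, the general point $U$ of $\Gamma$ lies on a rational curve in $\mathbb G(M/K)\subseteq\mathbb G(M)$. $\square$

**Remark 1.** Stable wildness can be checked without moduli spaces. *If some module $X$ of projective dimension at most $1$ satisfies $\dim\operatorname{Ext}^1(X,X)>\dim\operatorname{End}(X)$, then $A$ is stably wild.* To see this, take a projective resolution $0\to P_1\to P_0\to X\to0$. Then $\theta(X)<0$. The general $f\in H_n$ is injective, so $\theta(C_f)=n\theta(X)<0$. Hence the pair is negative, and Lemma 4 applies.

For a wild acyclic quiver, any representation on which the Tits form is negative will serve as $X$.

For an example with relations, take an arrow $1\to2$ and a loop $x$ at $2$ with $x^5=0$. The indecomposable projectives $P(1)$ and $P(2)=\operatorname{rad}P(1)$ have dimension vectors $(1,5)$ and $(0,5)$. The cokernel $X$ of an injection $P(2)\to P(1)^2$ has dimension vector $(2,5)$, and $\theta(X)=4-5<0$. So every projective scheme is a quiver Grassmannian for this algebra of dimension $11$, although all its hereditary factor algebras are representation-finite.

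**Remark 2.** For a strictly wild algebra, we have not shown that the remaining components in Theorem 2(ii) can be avoided. By Lemma 4, it would suffice to find a negative pair for every strictly wild algebra. The strictly wild algebras would then be exactly those for which every projective scheme is a quiver Grassmannian.

**References**

[H] L. Hille: Moduli of representations, quiver Grassmannians and Hilbert schemes. arXiv:1505.06008.

[IQS] G. Ivanyos, Y. Qiao, K. V. Subrahmanyam: Non-commutative Edmonds' problem and matrix semi-invariants. Comput. Complexity 26 (2017), 717–763.

[Ki] A. D. King: Moduli of representations of finite-dimensional algebras. Quart. J. Math. Oxford 45 (1994), 515–530.

[Ko] J. Kollár: Rational curves on algebraic varieties. Springer (1996).

[LW] O. Lorscheid, T. Weist: Representation type via Euler characteristics and singularities of quiver Grassmannians. arXiv:1706.00860.

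[MP1] K. Mousavand, C. Paquette: Brick infinite algebras admit infinitely many non-$\tau$-rigid bricks. arXiv:2606.27063.

[MP2] K. Mousavand, C. Paquette: A proof of the second brick-Brauer-Thrall conjecture for $E$-infinite algebras. arXiv:2609.31417.

[Re] M. Reineke: Every projective variety is a quiver Grassmannian. Algebr. Represent. Theory 16 (2013), 1313–1314.

[R1] C. M. Ringel: Representations of $K$-species and bimodules. J. Algebra 41 (1976), 269–302.

[R2] C. M. Ringel: Quiver Grassmannians and Auslander varieties for wild algebras. J. Algebra 402 (2014), 351–357.

[R3] C. M. Ringel: The eigenvector variety of a matrix pencil. Linear Algebra Appl. 531 (2017), 447–458.

[R4] C. M. Ringel: Quiver Grassmannians for wild acyclic quivers. Proc. Amer. Math. Soc. 146 (2018). arXiv:1703.08782.
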